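\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\bu}{\bullet}
\newcommand{\zz}{\cdot}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Linear Forbidden 0--1 Patterns:\\ A General Obstruction and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(n,P)$ be the largest number of 1s in an $n\times n$ 0--1 matrix that avoids the pattern $P$. F\"uredi and Hajnal asked in 1992 which patterns are \emph{linear}, meaning that $\ex(n,P)=O(n)$. Permutation matrices are linear, and they stay linear when their 1s are doubled horizontally. Once some 1s are doubled horizontally and others vertically, infinitely many minimally nonlinear patterns appear.

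\medskip
We introduce a simple condition, \emph{peelability}, that can be tested in polynomial time, and prove the following.
\begin{itemize}
\item Every linear pattern is peelable, and so is every quasilinear one. An arbitrary nonpeelable pattern has extremal function $\Omega(n\alpha_k(n))$ for some $k$, where $\alpha_k$ is the $k$th function of the inverse-Ackermann hierarchy.
\item A \emph{bar pattern} is obtained from a permutation matrix by stretching each 1 into a horizontal or vertical bar. Every peelable bar pattern is linear. This solves the F\"uredi--Hajnal problem for all bar patterns.
\item There is a single pattern with extremal function $\Theta(n\log\log n)$, and it is minimally nonlinear. This answers a question of Pettie and Tardos.
\end{itemize}
\end{abstract}

\section{Introduction}

A 0--1 matrix $M$ \emph{contains} a pattern $P$ if some submatrix of $M$, of the same dimensions as $P$, has a 1 wherever $P$ does. Otherwise $M$ is \emph{$P$-free}. The \emph{weight} $|M|$ counts the 1s of $M$, and
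\[
\ex(n,P)=\max\{|M| \;:\; M\in\{0,1\}^{n\times n}\text{ is $P$-free}\}.
\]
Bounds on this function are used in discrete geometry~\cite{FH92,PT06}, in the enumeration of permutations~\cite{MT04}, and in algorithm design~\cite{GM14}. The function is unchanged when $P$ is rotated or reflected. We assume that patterns have no zero rows or columns, since these do not affect orders of growth~\cite{Tar05}. We identify a matrix with the set of positions of its 1s, which we also call \emph{points}. Rows are numbered from the top.

Let $\alpha_1(n)=\lceil n/2\rceil$, and let $\alpha_{k+1}(n)$ be the number of applications of $\alpha_k$ needed to bring $n$ down to 1. Thus $\alpha_2$ is the logarithm and $\alpha_3$ is $\log^*$. The inverse-Ackermann function $\alpha$ grows more slowly than all of these. A pattern is \emph{quasilinear} if $\ex(n,P)=O(n2^{\alpha(n)^t})$ for some $t$. Such a bound is $o(n\alpha_k(n))$ for every $k$.

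\subsection{The Classification Problem}

F\"uredi and Hajnal~\cite{FH92} proposed to classify patterns by the growth of $\ex(n,P)$, and in particular to characterize the linear ones. All acyclic patterns are now known to have extremal function $n^{1+o(1)}$~\cite{GL26}, but the boundary of the linear class is poorly understood.

Marcus and Tardos~\cite{MT04} proved that permutation matrices are linear. Geneson~\cite{Gen09} extended their theorem to permutation matrices with doubled columns. Doubling in both directions behaves very differently. Keszegh~\cite{Kes09} found a sequence of patterns $H_0,H_1,\ldots$ with extremal function $\Omega(n\log n)$, each a permutation matrix with just one row and one column doubled.
\[
H_0=\pat{\zz&\bu&\bu&\zz\\ \zz&\zz&\zz&\bu\\ \zz&\zz&\zz&\bu\\ \bu&\zz&\zz&\zz}
\]
Together with Geneson's theorem, this showed that there are infinitely many \emph{minimally nonlinear} patterns, that is, nonlinear patterns whose proper subpatterns are all linear.

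Pettie~\cite{Pet11} generalized Keszegh's lower bound to all patterns that cannot be cut into quadrants in a certain way. Geneson and Pettie~\cite[\S3]{GP26} recently proved that the $H_i$ are themselves minimally nonlinear, and constructed exponentially many similar examples. Their key step is the linearity of certain permutation matrices that have a doubled 1 in the top row and another in the last column. These results leave a gap between the linear and nonlinear cases, even for patterns with only these two doubled 1s.

It is also unclear which growth rates occur just above the quasilinear ones. Tardos~\cite{Tar05} found \emph{pairs} of patterns whose joint extremal functions are $\Theta(n\log n/\log\log n)$ and $\Theta(n\log\log n)$. Pettie and Tardos~\cite{PT25} asked whether single patterns can realize these rates. The first rate was realized in~\cite{GP26}.

\subsection{Peeling}

The \emph{column span} of a set of points is the smallest interval of columns that contains it.

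\begin{definition}[Peelability]\label{def:peel}
A \emph{top cut} of a set of points is a horizontal line that splits it into an upper part $T$ and a possibly empty lower part $K$, so that
\begin{enumerate}
\item $T$ is nonempty and no two points of $T$ share a column, and
\item at most one point of $T$ lies in the column span of $K$.
\end{enumerate}
A pattern is \emph{top-peelable} if it can be reduced to the empty set by repeatedly making a top cut and discarding the upper part. It is \emph{peelable} if all four of its rotations are top-peelable.
\end{definition}

The definition of a top cut is symmetric between left and right, so every reflection of a peelable pattern is peelable.

A pattern is top-peelable if and only if each nonempty subset $Q$ of it has a top cut. For the forward direction, run a complete peeling and take the first cut that discards a point of $Q$. The converse is immediate. Consequently the cuts can be chosen greedily, and peelability can be tested in polynomial time.

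\begin{definition}[Bar Patterns]
A \emph{bar pattern} is obtained from a permutation matrix by replacing each 1 with an all-1 block that has one row or one column. These blocks are its \emph{bars}. A single 1 counts as a horizontal bar.
\end{definition}

Bar patterns include the patterns of~\cite{MT04,Gen09}, Keszegh's sequence, and both families in~\cite[\S3]{GP26}. Two more examples are shown below.
\[
U=\pat{
\bu&\zz&\zz&\zz&\zz&\zz&\zz\\
\zz&\zz&\zz&\zz&\bu&\zz&\zz\\
\zz&\zz&\zz&\zz&\zz&\bu&\zz\\
\zz&\bu&\bu&\zz&\zz&\zz&\zz\\
\zz&\zz&\zz&\bu&\zz&\zz&\zz\\
\zz&\zz&\zz&\bu&\zz&\zz&\zz\\
\zz&\zz&\zz&\zz&\zz&\zz&\bu},
\qquad\qquad
W=\pat{
\zz&\bu&\bu&\zz&\zz&\zz&\zz&\zz&\zz&\zz\\
\zz&\zz&\zz&\zz&\bu&\zz&\zz&\zz&\zz&\zz\\
\zz&\zz&\zz&\zz&\zz&\bu&\zz&\zz&\zz&\zz\\
\bu&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz\\
\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\bu&\zz\\
\zz&\zz&\zz&\zz&\zz&\zz&\zz&\bu&\zz&\zz\\
\zz&\zz&\zz&\bu&\zz&\zz&\zz&\zz&\zz&\zz\\
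\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\bu\\
\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\zz&\bu\\
\zz&\zz&\zz&\zz&\zz&\zz&\bu&\zz&\zz&\zz}.
\]
The pattern $U$ is peelable, and it remains so if the $2\times2$ identity in rows 2 and 3 is replaced by any permutation matrix. Neither $H_0$ nor $W$ has a top cut.

\subsection{New Results}

The first theorem applies to all patterns.

\begin{restatable}{theorem}{thmlower}\label{thm:lower}
If $P$ is not peelable, then $\ex(n,P)=\Omega(n\alpha_k(n))$ for some $k=k(P)$. In particular, every linear or quasilinear pattern is peelable.
\end{restatable}

For bar patterns there is no other obstruction.

\begin{restatable}{theorem}{thmupper}\label{thm:upper}
If $P$ is a peelable bar pattern, then $\ex(n,P)=O(n)$.
\end{restatable}

\begin{corollary}\label{cor:dichotomy}
For a bar pattern, being linear, being quasilinear, and being peelable are equivalent. They can be decided in polynomial time.
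\end{corollary}

Theorem~\ref{thm:upper} allows any number of bars in both directions. It contains the linear class of~\cite[\S3.1]{GP26}, as well as Geneson's theorem, which is an ingredient of our proof.

The pattern $W$ is Keszegh's $H_2$ with its second and third rows exchanged. This small change lowers the extremal function from $\Theta(n\log n)$ to the remaining rate in the question of Pettie and Tardos.

\begin{restatable}{theorem}{thmloglog}\label{thm:loglog}
The pattern $W$ is minimally nonlinear, and $\ex(n,W)=\Theta(n\log\log n)$.
\end{restatable}

\subsection{Organization}

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:thin} develops the structure of matrices that avoid a bar pattern. It is used in Section~\ref{sec:upper} to prove Theorem~\ref{thm:upper} and in Section~\ref{sec:loglog} to prove Theorem~\ref{thm:loglog}. Section~\ref{sec:conclusion} lists what remains open.

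\section{Lower Bounds for Nonpeelable Patterns}\label{sec:lower}

The construction is a double recursion in the style of Hart and Sharir~\cite{HS86}. Its first level is essentially Tardos's matrix of density $\log n/\log\log n$~\cite{Tar05}; see also~\cite[\S4.1]{GP26}.

\paragraph{The Matrices.}
Fix $r\ge2$. We define matrices $A_j(d)$ with two properties.
\begin{enumerate}
\item[(A1)] The lowest 1 of each column, called its \emph{foot}, is alone in its row. All 1s in later rows lie strictly to its right.
\item[(A2)] Each column has $d$ 1s besides its foot. Each row without a foot has $r$ 1s.
\end{enumerate}
Let $A_0(d)$ be a $d\times r$ all-1 matrix on top of the $r\times r$ identity. For $j\ge1$ let $A_j(0)$ be a single 1.

For $j,d\ge1$, let $L=A_j(d-1)$, let $N$ be the number of columns of $L$, and let $G=A_{j-1}(N)$. To form $A_j(d)$, widen every column of $G$ into a \emph{slab} of $N$ columns. The $N$ nonfoot 1s of that column keep their rows and are distributed one to each column of the slab. The row of its foot is replaced by the rows of a copy of $L$, placed in the slab. Both properties are preserved.

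\paragraph{Blocked Sets.}
Let $Q$ be a set of points with two marked points in one column, $v^+$ above $v^-$. Call $Q$ \emph{blocked} if the following hold.
\begin{enumerate}
\item[(B1)] The bottom row of $Q$ has a point in or to the left of the column of $v^-$.
\item[(B2)] Whenever a horizontal line has $v^-$ below it and some point of $Q$ above it, at least two points of $Q$ above the line lie in the column span of the points of $Q$ below it.
\end{enumerate}
The \emph{depth} of $Q$ is the number of rows above $v^-$ that contain a point of $Q$.

\begin{lemma}\label{lem:blocked}
For $j\ge1$, no set of 1s of $A_j(d)$ is a blocked set of depth at most $j$.
\end{lemma}

\begin{proof}
Use induction on $j$, and for fixed $j$ on $d$. The case $d=0$ is trivial. Let $d\ge1$ and suppose that $Q$ is such a set.

Each column has exactly one 1 outside the copies of $L$, and it is the highest 1 in the column. Hence $v^-$ lies in a copy $L_0$ of $L$. By (A1) for $G$, every 1 in a row below $L_0$ is strictly to the right of $L_0$. So (B1) implies that $Q$ has no point in these rows. By induction on $d$, the set $Q$ is not contained in $L_0$.

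Apply (B2) to the line just above $L_0$. It gives two points of $Q$ above $L_0$ and in its slab. They come from two 1s in one column of $G$, say $z^+$ above $z^-$. The depth of $Q$ is therefore at least 2, which settles the case $j=1$.

For $j\ge2$, map $Q$ into $G$ by contracting the slabs and sending each copy of $L$ to the foot it replaced. Let $\bar Q$ be the image, with marked points $z^+,z^-$. Its depth is smaller than that of $Q$. Its lowest point is the foot below $z^-$, so (B1) holds.

To check (B2), take a horizontal line in $G$ with $z^-$ below it and a point of $\bar Q$ above it. The corresponding line in $A_j(d)$ has $v^-$ below it. So there are two points of $Q$ above this line in the column span of the points below it. Neither belongs to a copy of $L$, because everything in the rows below such a copy is strictly to its right. Their images are thus distinct, and they witness (B2) for $\bar Q$.

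We have found a blocked set of depth at most $j-1$ in $G=A_{j-1}(N)$, a contradiction.
\end{proof}

\thmlower*

\begin{proof}
After rotating $P$, some nonempty subset $Q$ of it has no top cut. Two points of $Q$ share a column, since otherwise a line below $Q$ would be a top cut. Choose such a pair $v^+,v^-$ with the lower point $v^-$ as high as possible. A line above $v^-$ has no two points of $Q$ above it in one column. As no such line is a top cut, (B2) holds. After a left-right reflection if necessary, (B1) holds too. By Lemma~\ref{lem:blocked}, $A_j(r)$ is $P$-free, where $j$ is the number of rows of $P$.

Let $c_j(d)$ be the number of columns of $A_j(d)$. Then $c_0(d)=r$, and for $j\ge1$,
\[
c_j(0)=1,\qquad c_j(d)=c_j(d-1)\cdot c_{j-1}\bigl(c_j(d-1)\bigr).
\]
For our fixed $j$, the number $c(r)=c_j(r)\ge r$ is a primitive recursive function of $r$. It is therefore dominated by some level of the Ackermann hierarchy: there is a $k$ with $\alpha_k(2c(r))\le r$ for all large $r$.

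By (A2), $A_j(r)$ has $2c(r)$ rows and weight more than $rc(r)$. Given a large $n$, take the largest $r$ with $2c(r)\le n$. Then $\alpha_k(n)\le r+1$. Since $\ex(\cdot,P)$ is superadditive~\cite{PT06},
\[
\ex(n,P)\ge\left\lfloor \frac{n}{2c(r)}\right\rfloor rc(r)\ge \frac{rn}{4}=\Omega(n\alpha_k(n)).\qedhere
\]
\end{proof}

\section{Thin Matrices}\label{sec:thin}

A \emph{rectangle} is the product of a row interval and a column interval. A $g\times g$ \emph{grid} is a rectangle whose rows and columns are each cut into $g$ intervals, forming $g^2$ \emph{cells}.

\begin{theorem}[Geneson~\cite{Gen09}]
If $P$ is obtained from a permutation matrix by doubling every column, then $\ex(n,P)=O(n)$.
\end{theorem}

\begin{corollary}\label{cor:geneson}
For all $g,b$ there is a $C$ such that every $p\times q$ matrix of weight more than $C(p+q)$ has a $g\times g$ grid in which every cell contains $b$ 1s in one row. The same holds for $b$ 1s in one column.
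\end{corollary}

\begin{proof}
Keep every $b$th 1 in each row and pad the matrix to a square. Apply the theorem to a $g^2\times g^2$ permutation matrix that has a 1 in each of its $g\times g$ blocks. The second statement is the transpose of the first.
\end{proof}

Fix an integer $k\ge2$; all constants below may depend on it. An \emph{H-run} is a set of $k$ 1s in one row, not necessarily adjacent. A \emph{V-run} is a set of $k$ 1s in one column. A rectangle is \emph{rich} if it contains both an H-run and a V-run. A matrix is \emph{thin} if it has no $k\times k$ grid all of whose cells are rich.

Such a grid contains every bar pattern of weight at most $k$, with each bar in its own cell. So \emph{a matrix that avoids a bar pattern of weight at most $k$ is thin}. In the rest of this section $M$ is a thin $n\times n$ matrix.

\subsection{Frames}

A 1 of $M$ is \emph{interior} if there are at least $k$ 1s on each side of it in its row, and on each side of it in its column. All but $4kn$ of the 1s are interior. For an interior point $e$, let $J(e)$ be the column interval from the $k$th 1 on its left to the $k$th 1 on its right. Let $I(e)$ be the row interval from the $k$th 1 above it to the $k$th 1 below it.

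\begin{definition}[Frames]
An \emph{H-frame} of size $g$ is a grid with row intervals $R_1<\dots<R_g$ and column intervals $C_1<\dots<C_g$, together with an interior point $e_{ab}\in R_a\times C_b$ in each cell, such that
\[
J(e_{ab})\subseteq C_b\qquad\text{and}\qquad R_1\cup\dots\cup R_g\subseteq I(e_{ab}).
\]
The points $e_{ab}$ are its \emph{members}. A \emph{V-frame} is defined by exchanging rows and columns.
\end{definition}

Suppose that $e$ is a member of both an H-frame and a V-frame. Then the two frames cross like the arms of a plus sign. All rows of the H-frame lie in one row interval of the V-frame, and all columns of the V-frame lie in one column interval of the H-frame. Playing a horizontal structure against a vertical one at a common 1 is also the idea behind the labeling argument of~\cite[\S3.1]{GP26}.

\begin{lemma}\label{lem:frames}
For every $g$ there is a $C$ with the following property. Let $S$ be a set of interior points lying in $p$ rows. Suppose that the columns can be partitioned into $q$ intervals, none of which contains more than $k$ points of $S$ from one row. If $|S|>C(p+q)$, then $S$ contains all the members of some H-frame of size $g$. The transposed statement holds for V-frames.
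\end{lemma}

\begin{proof}
Contracting the intervals turns $S$ into a $p\times q$ matrix of weight at least $|S|/k$. By Corollary~\ref{cor:geneson}, $M$ has a $kg\times kg$ grid in which every cell contains $2k+1$ points of $S$ in one row. Choose the middle one as the member $e$ of that cell. Then $J(e)$ lies within the columns of the cell.

Cut the grid into $k^2$ subgrids of size $g$. If a subgrid is not an H-frame, then it has a member $e$ for which $I(e)$ does not cover its rows. One end of $I(e)$ then lies in those rows, so the subgrid contains a V-run and is rich. As $M$ is thin, this cannot happen for all $k^2$ subgrids.
\end{proof}

\subsection{Divisions}

A \emph{division} partitions the rows into intervals called \emph{strips} and the columns into intervals called \emph{slabs}. A \emph{zone} is the product of a strip and a slab.

The \emph{load} of a slab $J$ is the largest $s$ for which there are rich rectangles $I_1\times J,\dots,I_s\times J$ such that no strip meets two of the intervals $I_a$. The intervals $I_a$ need not be strips themselves. The load of a strip is defined symmetrically.

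\begin{lemma}\label{lem:load}
There is a constant $C_1$ such that, in any division with $p$ strips and $q$ slabs, the loads of the slabs sum to at most $C_1(p+q)$. So do the loads of the strips.
\end{lemma}

\begin{proof}
Form a $p\times q$ matrix as follows. For each slab $J$, take intervals $I_a$ that attain its load. Put a 1 in column $J$ at each strip where one of these intervals begins. The weight of this matrix is the total load.

If two 1s share a column $J$, then the strips from the upper one to the lower one contain a whole interval $I_a$. So a $k\times k$ grid with two 1s in one column of every cell would give a grid of rich cells in $M$. Now apply Corollary~\ref{cor:geneson}.
\end{proof}

The next lemma uses the greedy merging argument of Guillemot and Marx~\cite{GM14}, which also underlies twin-width~\cite{BKTW22}.

\begin{lemma}\label{lem:sequence}
There are a constant $D$ and a sequence of divisions of $M$ with the following properties. The first division consists of single rows and single columns, and the last has one zone. Each division arises from the previous one by merging two adjacent strips or two adjacent slabs. All loads are always at most $D$.
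\end{lemma}

\begin{proof}
Initially all loads are zero. Suppose that there are $p$ strips and $q$ slabs, with $q\ge2$ and, by symmetry, $q\ge p$. Group the slabs into $\lfloor q/2\rfloor$ adjacent pairs, with at most one left over. By Lemma~\ref{lem:load} applied to the grouped division, the union of some pair has load at most $2C_1q/\lfloor q/2\rfloor\le6C_1$. Merge this pair. The loads of the other slabs are unchanged and the loads of the strips do not increase. Take $D=\lceil 6C_1\rceil$.
\end{proof}

We call the index of a division in this sequence its \emph{time}, and regard each zone as carrying its time. A zone $Z$ is a \emph{descendant} of $Z'$, and $Z'$ is an \emph{ancestor} of $Z$, if $Z\subseteq Z'$ and the time of $Z$ is at most that of $Z'$. A zone has exactly one ancestor at each later time.

\section{Linear Bar Patterns}\label{sec:upper}

\thmupper*

The theorem follows from Proposition~\ref{prop:main}. Indeed, let $k\ge 2$ be at least the weight of $P$. A $P$-free matrix is thin, and every rotation or reflection of $P$ is top-peelable.

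\begin{proposition}\label{prop:main}
For every $k\ge 2$ there is a $C$ such that every thin $n\times n$ matrix $M$ with $|M|>Cn$ has a rotation or reflection that contains all top-peelable bar patterns of weight at most $k$.
\end{proposition}

We embed the layers of a peeling from the bottom up, inside a zone that grows upward and sideways. Each new layer comes from an H-frame around a 1 that lies above the current zone. The difficulty is that this 1 must lie in a prescribed gap between columns chosen much earlier. So every gap that is still needed must keep a supply of 1s above the zone. We store these supplies in \emph{chains}, and splice chains together until none runs out too soon.

\paragraph{Constants.}
Fix the sequence and the constant $D$ from Lemma~\ref{lem:sequence}, and let $\epsilon=1/(100k)$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST54}, there is a $w\ge2$ such that every subset of $[w]\times[w]$ with more than $\epsilon w^2/D$ elements contains a product of two sets of size $6k+3$. Put
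\[
N=100\cdot4^k,\qquad N'=3+(3D+3)N,\qquad u=4^{N'},\qquad g=100uw.
\]

\subsection{Chains}\label{sec:chains}

Choose a maximal family of H-frames of size $g$ with disjoint sets of members, and likewise a maximal family of V-frames. By Lemma~\ref{lem:frames} with $p=q=n$, each family misses only $O(n)$ points. If $C$ is large, at least $0.98|M|$ points are members of frames in both families.

Cut every frame into \emph{windows} of $w\times w$ cells. For a point $e$ in both families, let $X(e)$ be the column interval of its H-window and $Y(e)$ the row interval of its V-window. Call $Y(e)\times X(e)$ the \emph{box} of $e$. We have $J(e)\subseteq X(e)$ and $I(e)\subseteq Y(e)$. So the box is rich and contains the whole H-window of $e$.

Let $\eta(e)$ be the first time at which $X(e)$ lies in one slab, and $\nu(e)$ the first time at which $Y(e)$ lies in one strip. These times differ, since each step merges only slabs or only strips. Call $e$ \emph{early} if $\eta(e)<\nu(e)$. After transposing $M$ if necessary, at least $0.49|M|$ points are early.

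A zone \emph{absorbs} $e$ if it contains the box of $e$. The point $e$ is \emph{ahead of} a zone $I\times J$ if its column is in $J$, the interval $Y(e)$ lies entirely above $I$, and $Y(e)\times J$ contains no H-run.

\begin{lemma}\label{lem:chains}
Take $u$ early members of one V-frame with distinct intervals $Y(e)$. Then the following holds either in $M$ or in $M$ turned upside down. There are points $e_1,\dots,e_N$ among them and zones $Z_0,\dots,Z_N$, each a descendant of the next, such that
\begin{enumerate}
\item $Z_0$ is rich and its slab contains the columns of all the $e_i$, and
\item each $e_i$ is ahead of $Z_{i-1}$ and is absorbed by $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the last time when the given points are not all in one strip, they lie in exactly two strips. Keep a larger of the two groups, set aside one point of the other group, and repeat with the group that was kept. This can be done $2N'$ times. At least $N'$ of the points set aside lie on the same side of the group kept in their round. Assume that they lie above it.

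List $N'$ such points as $q_1,\dots,q_{N'}$ from bottom to top, and let $t_i$ be the first time at which $q_1$ and $q_i$ share a strip. By construction,
\begin{equation}\label{eq:separate}
\text{at time $t_i$, no strip contains both $q_j$ and $q_{j+1}$ with $j\ge i$.}
\end{equation}
Let $V_i$ be the zone containing $q_1$ at time $t_i$.

Suppose that $1<j<i$. The strip of $V_i$ contains $Y(q_j)$, so $\eta(q_j)<\nu(q_j)\le t_i$. Hence $X(q_j)$ lies in one slab at time $t_i$. Since $X(q_j)\supseteq J(q_j)$ contains all columns of the V-frame, this is the slab of $V_i$. Thus $V_i$ absorbs $q_j$. In particular $V_3$ is rich, and its slab contains all columns of the V-frame.

Now fix $i\ge3$, let $J$ be the slab of $V_i$, and consider the $D+1$ indices $j=i+2,i+5,\dots,i+2+3D$. By~\eqref{eq:separate}, the intervals $Y(q_j)$ lie above the strip of $V_i$, and no strip meets two of them. Each rectangle $Y(q_j)\times J$ contains a V-run. As $J$ has load at most $D$, one of these rectangles contains no H-run. That point $q_j$ is ahead of $V_i$, and it is absorbed by $V_{i+3D+3}$. Take $Z_a=V_{3+(3D+3)a}$ for $0\le a\le N$.
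\end{proof}

In each V-frame, extract disjoint lists $e_1,\dots,e_N$ by Lemma~\ref{lem:chains} for as long as possible. The remaining early members have fewer than $u$ different intervals $Y(e)$, so there are at most $uwg=g^2/100$ of them. The lists therefore cover at least $0.48|M|$ points. After turning $M$ upside down if necessary, lists with the stated orientation cover at least $0.24|M|$ points. We keep only these lists, and call their points \emph{usable}.

Let $e$ be usable, and let $Z_0$ be the first zone of its list. From the time of $Z_0$ on, the \emph{home} of $e$ at time $t$ is the ancestor of $Z_0$ at that time. A home is always rich, and its slab contains the column of $e$.

The \emph{start} $s(e)$ is the last time at which $e$ is ahead of its home. Then $e$ is also ahead of all its earlier homes. The \emph{finish} $f(e)$ is the first time at which its home absorbs $e$. We have
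\begin{equation}\label{eq:times}
s(e)<\eta(e)<f(e).
\end{equation}
The first inequality holds because from time $\eta(e)$ on, the slab of $e$ contains $J(e)$ and hence an H-run in the row of $e$. The second holds because $f(e)\ge\nu(e)$.

\begin{definition}[Chains]
A \emph{chain} consists of a \emph{birth zone}, at some time $b$, and a list of usable points $e_1,\dots,e_m$. The birth zone must be the home of every $e_i$ at time $b$, and we require
\[
b\le s(e_1)\qquad\text{and}\qquad f(e_i)\le s(e_{i+1})\quad(1\le i<m).
\]
The \emph{birth slab} is the slab of the birth zone. A point $e$ is \emph{unfinished} at time $t$ if $f(e)>t$. A chain is \emph{alive} at time $t$ if $b\le t$ and it has an unfinished point. Its \emph{zone} at time $t\ge b$ is the ancestor of its birth zone at that time.
\end{definition}

Every point of a chain has its column in the birth slab and is ahead of the birth zone. The lists above, with birth zones $Z_0$, form a family $\cF_0$ of at most $|M|/N$ disjoint chains.

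\subsection{Panels}

All members of an H-window have the same value of $\eta$. A \emph{panel} is a set of usable members of one H-window that
\begin{itemize}
\item occupy the cells in some $6k+3$ row intervals and some $6k+3$ column intervals, and
\item have the same home at time $\eta$.
\end{itemize}
Its \emph{center} is the member in the middle row interval and the middle column interval.

\begin{lemma}\label{lem:panels}
In any set $S$ of usable points, all but at most $\epsilon|M|$ are centers of panels contained in $S$.
\end{lemma}

\begin{proof}
Fix an H-window. At time $\eta$, the homes of its usable members are defined, by~\eqref{eq:times}. They are rich zones in a single slab, so there are at most $D$ of them. If more than $\epsilon w^2$ points of $S$ in the window were not centers, then more than $\epsilon w^2/D$ of these would share a home. By the choice of $w$ they would include a whole panel, together with its center. This is a contradiction. Finally, there are at most $|M|/w^2$ H-windows.
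\end{proof}

\subsection{Splicing Chains}

\begin{lemma}\label{lem:splice}
Let $\cF$ be a family of $m$ disjoint chains. All but at most $3m$ of its points can be arranged into a family $\cF'$ of at most $2m$ disjoint chains with the following property. Whenever $\lambda\in\cF'$ is alive at time $t$, there is a point $z$ of $\cF$ such that:
\begin{enumerate}
\item[(a)] The birth zone of $\lambda$ is a home of $z$, and $t<f(e)\le s(z)$, where $e$ is the first unfinished point of $\lambda$.
\item[(b)] Let $\mu\in\cF'$ be alive at time $t$ in the same zone as $\lambda$. Then some chain of $\cF$, whose birth zone is a descendant of that of $\mu$, is alive at all times in $[t,f(z)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We sweep through time, maintaining a set of \emph{current} chains. A chain of $\cF$ becomes current at its birth. To \emph{retire} a chain is to remove it from the current set and to put its finished points, if there are any, into $\cF'$ as a chain with the same birth zone. At each time $t$ we apply the following rules for as long as possible, giving priority to the first.
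\begin{enumerate}
\item If a current chain has at most two unfinished points, retire it and discard those points.
\item Suppose that $\lambda\ne\mu$ are current chains in the same zone, and that every point of $\mu$ finishes no later than the second unfinished point of $\lambda$. Retire both and create a new current chain, born in this zone at time $t$. It lists the points of $\mu$ that start at time $t$ or later, followed by the unfinished points of $\lambda$ other than the first two. Discard the other unfinished points of $\lambda$ and $\mu$.
\end{enumerate}
The list in the second rule is a chain, because its points from $\mu$ finish before or when its points from $\lambda$ start. That rule discards two points of $\lambda$ and at most one of $\mu$.

Each application of a rule lowers the number of current chains by one, so there are at most $m$ applications. Hence at most $3m$ points are discarded and at most $2m$ chains are ever current. At the final time every point is finished and every chain is retired. Throughout the sweep, each point of a current chain belongs to a chain of $\cF$ whose birth zone is a descendant of the birth zone of the current chain.

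Suppose that $\lambda\in\cF'$ is alive at time $t$. It comes from a chain $\hat\lambda$ that was retired after time $t$. So $\hat\lambda$ is still current once the rules have been exhausted at time $t$, and it has at least three unfinished points. Let $z$ be the second of them. Then (a) holds.

Let $\mu$ be as in (b), and let $\hat\mu$ be the current chain that it comes from. Then $\hat\mu$ has a point $y$ with $f(y)>f(z)$. If $\hat\mu=\hat\lambda$, take the third unfinished point. Otherwise $y$ exists because the second rule does not apply. The chain of $\cF$ containing $y$ satisfies (b).
\end{proof}

Starting from $\cF_0$, we define families $\cF_1,\dots,\cF_{2k}$. Given $\cF_\ell$, first delete from its chains every point that is not the center of a panel made of points of $\cF_\ell$. Then apply Lemma~\ref{lem:splice}, and call the result $\cF_{\ell+1}$.

The family $\cF_\ell$ has at most $2^\ell|M|/N$ chains. By Lemmas~\ref{lem:panels} and~\ref{lem:splice}, the total number of points lost is at most
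\[
2k\epsilon|M|+3\cdot4^k|M|/N=0.05|M|.
\]
So $\cF_{2k}$ is nonempty.

Restoring deleted points to a chain keeps it alive. Therefore (a) and (b) hold with $\cF'=\cF_{\ell+1}$ and $\cF=\cF_\ell$. In addition, the point $z$ that they provide is the center of a panel of points of $\cF_\ell$.

\subsection{Proof of Proposition~\ref{prop:main}}

Let $P$ be a top-peelable bar pattern of weight at most $k$.

\paragraph{The Layers.}
We first peel $P$ without cutting any bar. If the top row belongs to a vertical bar, remove that bar as a layer. Otherwise take a top cut with parts $T$ and $K$. The part $T$ contains at most one point of a vertical bar, and such a point must be the top of its bar and lie in the last row of $T$. Moving it into $K$ does not change the column span of $K$. What is left of $T$ is the next layer. Continue with the rest of the pattern, which is again top-peelable.

Directly below each vertical layer insert an empty layer. Number the layers $T_1,\dots,T_r$ from the bottom up. Vertical bars have at least two points, so $r\le k$. Insert a zero column, the \emph{dummy}, immediately to the left of the leftmost column of the lowest nonempty layer.

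Let $\sigma_i$ be the smallest column interval that contains the dummy and $T_1\cup\dots\cup T_i$, except that an empty layer receives the same interval as the vertical layer above it. Let $\sigma_0$ consist of the dummy alone. Every bar lies entirely inside or entirely outside each $\sigma_i$. Each layer is of one of two kinds.
\begin{enumerate}
\item[(V)] $T_i$ is a vertical bar, and it lies in $\sigma_{i-1}=\sigma_i$.
\item[(H)] $T_i$ is a possibly empty union of horizontal bars, and at most one point of $T_i$ lies in $\sigma_{i-1}$.
\end{enumerate}

\paragraph{The Invariant.}
After stage $i$ we will have a time $t$ and a zone $Z$ at that time with the following properties.
\begin{enumerate}
\item The dummy and each bar in $\sigma_i$ have a \emph{slot}, which is an interval of columns in the slab of $Z$. The slots are disjoint and appear in the same order as their owners do in $P$.
\item $Z$ contains an occurrence of $T_1\cup\dots\cup T_i$ in which each bar lies in its slot.
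\item The dummy and each bar in $\sigma_i$ that is not yet embedded have a \emph{reserved} chain. This chain belongs to $\cF_{2k-2i}$, is alive at time $t$ in the zone $Z$, and has its birth slab inside the slot.
\end{enumerate}
For $i=0$, reserve any chain of $\cF_{2k}$ for the dummy. Let $Z$ be its birth zone and let the slot be its birth slab. The invariant for $i=r$ says that $M$ contains $P$. It remains to carry out stage $i$, given the invariant for $i-1$. Put $\ell=2k-2i+2$.

\paragraph{Choosing a Center.}
At most one bar of $T_i$ lies in $\sigma_{i-1}$. Let $\lambda$ be its reserved chain, or the chain of the dummy if there is no such bar. Apply Lemma~\ref{lem:splice} to $\lambda$ at time $t$, obtaining a point $z$.

By (a), $z$ lies in the slot belonging to $\lambda$ and is ahead of $Z$. In particular $Y(z)$ lies above everything embedded so far. By (b), we can replace each reserved chain by a chain of $\cF_{\ell-1}$ that is alive throughout $[t,f(z)]$. The birth zone of the replacement is a descendant of the old one, so its birth slab stays inside the slot.

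\paragraph{Embedding the Layer.}
In case (V), embed $T_i$ in the column of $z$, using 1s in the rows $I(z)$. No new slots are needed.

In case (H) we use a panel of points of $\cF_{\ell-1}$ with center $z$. Denote its points by $e_{ab}$ and its column intervals by $C_b$, where $|a|,|b|\le3k+1$ and $e_{00}=z$. For $|b|\le3k$, let $\hat C_b$ be the smallest interval containing $C_{b-1}$ and $C_{b+1}$. The intervals $\hat C_b$ with $b$ divisible by 3 are disjoint. We claim that
\begin{equation}\label{eq:confined}
\text{if $e_{0b}$ is ahead of a zone, then the slab of that zone lies in $\hat C_b$.}
\end{equation}
Indeed, the slab meets $C_b$. All rows of the panel lie in $Y(e_{0b})$, so each of the rectangles $Y(e_{0b})\times C_{b\pm1}$ contains an H-run. Hence the slab contains neither $C_{b-1}$ nor $C_{b+1}$.

Applied to $z$ and $Z$, claim~\eqref{eq:confined} shows that all old slots lie in $\hat C_0$. Give the bars in $\sigma_i\setminus\sigma_{i-1}$ slots $\hat C_b$ in left-to-right order. Use $b\in\{-3k,\dots,-6,-3\}$ for bars to the left of $\sigma_{i-1}$ and $b\in\{3,6,\dots,3k\}$ for bars to its right.

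Assign increasing indices $a\in[-k,k]$ to the rows of $T_i$. If $T_i$ has a point in $\sigma_{i-1}$, give its row the index 0 and map that point to $z$. Embed each other bar of $T_i$, with row index $a$ and slot $\hat C_b$, in the row of $e_{ab}$, using 1s in the columns $J(e_{ab})\subseteq C_b$.

Finally, consider a bar of a later layer that has just received the slot $\hat C_b$. Reserve for it the chain of $\cF_{\ell-1}$ that contains $e_{0b}$. By~\eqref{eq:confined}, the birth slab of this chain lies in $\hat C_b$.

\paragraph{Restoring the Invariant.}
In both cases the new 1s lie in the box of $z$, and any new slots lie in $X(z)$. Let $t'=\eta(z)$, which is between $t$ and $f(z)$ by~\eqref{eq:times}. At time $t'$ all reserved chains are alive, and their zone is the home of $z$. For the old slots this was arranged above. For the new slots it follows from~\eqref{eq:times} and the definition of a panel.

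The chain $\lambda'\in\cF_{\ell-1}$ that contains $z$ is also alive at time $t'$ in this zone, and $z$ is its first unfinished point. Apply Lemma~\ref{lem:splice} to $\lambda'$ at time $t'$. By (a), the resulting point starts no earlier than $f(z)$. So by (b) we can replace every reserved chain by a chain of $\cF_{\ell-2}$ that is alive at time $f(z)$ and has its birth slab in the same slot.

The home of $z$ at time $f(z)$ is an ancestor of $Z$ and contains the box of $z$. With this time and this zone, the invariant holds for $i$. This proves Proposition~\ref{prop:main} and Theorem~\ref{thm:upper}.\qed

\section{A Pattern with Extremal Function $\Theta(n\log\log n)$}\label{sec:loglog}

\thmloglog*

The points of $W$ are
\[
(1,2),\,(1,3),\,(2,5),\,(3,6),\,(4,1),\,(5,9),\,(6,8),\,(7,4),\,(8,10),\,(9,10),\,(10,7).
\]
There are two ways to write $W=\pat{A&Z\\0&A'}$ so that $A$ consists of horizontal bars, $A'$ consists of vertical bars and single 1s, and $Z$ has two 1s in adjacent rows and adjacent columns. Cutting after row 4 and column 3 puts the diagonal pair $(2,5),(3,6)$ in $Z$. Cutting after row 7 and column 6 puts the antidiagonal pair $(5,9),(6,8)$ in $Z$. We call these the two \emph{splittings} of $W$.

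\subsection{Lower Bound}

We use a block recursion related to the one in~\cite{Pet11}, but with many diagonal blocks. Let $E_0$ be the $1\times1$ zero matrix. If $E_i$ is $N\times N$, form $E_{i+1}$ by placing $2N$ copies of $E_i$ along the main diagonal. Then, for all $a,j\in[N]$, add a \emph{new} 1 in row $j$ of copy $a$ and column $a$ of copy $N+j$. The new 1s lie in the northeast quadrant and satisfy:
\begin{enumerate}
\item[(E1)] No two share a row or a column.
\item[(E2)] The rows of one copy and the columns of another have at most one new 1 in common.
\item[(E3)] Within the columns of one copy, the new 1s run from northwest to southeast.
\end{enumerate}
The matrix $E_i$ has side $N_i=2^{2^i-1}$ and weight $iN_i/2$.

We show by induction that $E_{i+1}$ is $W$-free. If two 1s lie in diagonal copies and one is southwest of the other, then they lie in the same copy. The southwest relation connects all points of $W$, through $(4,1)$, $(7,4)$ and $(10,7)$. So an occurrence of $W$ that is not inside one copy must use a new 1.

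Suppose that such an occurrence has its first $p$ rows in the upper half and its first $q$ columns in the left half. Then $p\ge1$ and $q\le9$. Applying (E1) to the first row and the last column gives $q\ge2$ and $p\le8$. The southwest quadrant is zero, so the points $(4,1)$ and $(10,7)$ give $p\ge4$ and $q\le6$.

\paragraph{Case: $p\ge6$.}
The points $(5,9)$ and $(6,8)$ are new. The points $(9,10)$ and $(10,7)$ lie in one copy, so columns 7 through 10 belong to that copy. This contradicts (E3).

\paragraph{Case: $p\le5$.}
The point $(7,4)$ forces $q\le3$, so $(2,5)$ and $(3,6)$ are new. The points $(1,2)$ and $(4,1)$ put rows 1 through 4 in one copy. The points $(6,8)$ and $(7,4)$ put columns 4 through 8 in one copy. This contradicts (E2).

\medskip
Given $n$, take the largest $i$ with $N_i\le n$ and place $\lfloor n/N_i\rfloor$ copies of $E_i$ along the diagonal. The result is $W$-free and has weight $\Omega(n\log\log n)$.

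\subsection{Upper Bound}

Let $M$ be a $W$-free $n\times n$ matrix. It is thin for $k=11$. For an interior point $e$, let $x(e)$ be the distance from $e$ to the right end of $J(e)$, and let $y(e)$ be the distance to the lower end of $I(e)$. Both are between $k$ and $n$.

Let $B$ be the largest number of the form $2^{2^i}$ that is less than $\max\{x(e),y(e)\}$. Then one of the following holds:
\[
\text{(i)}\ \ x(e)\le B<y(e),\qquad
\text{(ii)}\ \ y(e)\le B<x(e),\qquad
\text{(iii)}\ \ B<x(e),y(e)\le B^2.
\]
There are $O(\log\log n)$ possible values of $B$, all less than $n$. We show that each value accounts for $O(n)$ points.

\paragraph{Types (i) and (ii).}
By symmetry, consider type (i). Use strips of height $B$ and slabs of width $2B$. For one of two placements of the slabs, shifted from each other by $B$, the H-run that starts at $e$ and extends to its right lies in a single slab. Fix a placement and let $S$ be the set of points for which it works. Since $y(e)>B$, a column has at most $k$ points of $S$ in each strip. So a zone has at most $2kB$ points of $S$.

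List the points of $S$ in one slab from top to bottom, and cut the list into groups of $2kB$. Each full group contains a V-run, so its rows form a rich rectangle with the slab. No strip meets the row intervals of two groups whose indices differ by at least 3, since its zone would contain the two groups between them. Hence a slab of load $s$ contains at most $2kB(3s+1)$ points of $S$. By Lemma~\ref{lem:load}, $|S|=O(B\cdot n/B)=O(n)$.

\paragraph{Type (iii).}
Let $S$ be the set of these points, and let $B'=\min\{B^2,n\}$. Consider four divisions into zones of side $2B'$, shifted by $0$ or $B'$ in each direction. Each point of $S$ lies in a rich zone of one of them. By Lemma~\ref{lem:load} there are $O(n/B')$ rich zones in total.

Now cut $M$ into $B\times B$ \emph{tiles}. Each rich zone meets $O((B'/B)^2)$ tiles, so $S$ meets $O(nB'/B^2)=O(n)$ tiles. A tile has at most $k$ points of $S$ in any row or column. Hence all but $O(n)$ points $e\in S$ have a \emph{partner}: a point $e'$ in the same tile, but in a different row and a different column.

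For each residue modulo $B$, apply Lemma~\ref{lem:frames} to the points of $S$ whose row has that residue, with $p,q\le\lceil n/B\rceil$. Those that are not the central member of an H-frame of size $2k+1$ within this set contain no such frame, so there are $O(n/B)$ of them. Sum over the residues, and do the same for columns. If $|S|$ exceeds a sufficiently large multiple of $n$, then some $e\in S$ has all of the following:
\begin{itemize}
\item a partner $e'$;
\item an H-frame of size $2k+1$ centered at $e$, whose members lie in rows congruent modulo $B$;
\item a V-frame of size $2k+1$ centered at $e$, whose members lie in columns congruent modulo $B$.
\end{itemize}

A member of the H-frame outside its central row interval is at least $B$ rows away from $e$. So it lies above both $e$ and $e'$ or below both. Likewise, a member of the V-frame outside its central column interval lies to the left of both or to the right of both. Moreover, the left part of the H-frame is to the left of the entire V-frame, and the lower part of the V-frame is below the entire H-frame.

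Choose the splitting of $W$ in which $Z$ has the same orientation as the pair $e,e'$, and map $Z$ to this pair. Embed $A$ in the left part of the H-frame, avoiding its central row interval. Embed $A'$ in the lower part of the V-frame, avoiding its central column interval. This is an occurrence of $W$, a contradiction. Thus $|S|=O(n)$.

\subsection{Minimality}

Deleting a point of $W$ leaves a bar pattern, so by Theorem~\ref{thm:upper} it suffices to check peelability. Only the first row and the last column have two 1s. Hence peeling from the bottom or the left is trivial. From the top we need only one cut that removes the first row, and from the right one cut that removes the last column.

If a point of the first row or the last column is deleted, then all rows or all columns have weight 1, and these cuts exist trivially. If a point of $Z$ in either splitting is deleted, that splitting gives both cuts. If $(4,1)$ is deleted, cut after row 1 and after column 2. If $(7,4)$ is deleted, cut after row 4 and after column 6. If $(10,7)$ is deleted, cut after row 8 and after column 9. This completes the proof of Theorem~\ref{thm:loglog}.\qed

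\section{Conclusion}\label{sec:conclusion}

Peelability is necessary for the linearity of any pattern, and it is sufficient for bar patterns. The F\"uredi--Hajnal problem for arbitrary patterns remains open, because peelability is not sufficient in general. For example, both patterns below are peelable, while their extremal functions are $\Theta(n\alpha(n))$ and $\Theta(n\log n)$, respectively~\cite{FH92,Tar05}.
\[
\pat{\bu&\zz&\bu&\zz\\ \zz&\bu&\zz&\bu},\qquad\qquad
\pat{\bu&\zz&\zz\\ \zz&\bu&\zz\\ \bu&\zz&\bu}.
\]
The second has a \emph{corner}, a 1 that shares both its row and its column with other 1s. Is every peelable pattern without a corner quasilinear? A positive answer would cover the three weight-5 patterns below. They are peelable, and their extremal functions are listed as open in~\cite{GP26}.
\[
\pat{\zz&\zz&\zz&\bu\\ \zz&\bu&\zz&\zz\\ \zz&\zz&\zz&\bu\\ \bu&\zz&\bu&\zz},\qquad
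\pat{\bu&\zz&\zz&\zz\\ \zz&\zz&\bu&\zz\\ \zz&\bu&\zz&\bu\\ \zz&\zz&\bu&\zz},\qquad
\pat{\zz&\bu&\zz&\zz\\ \zz&\zz&\bu&\zz\\ \zz&\bu&\zz&\zz\\ \bu&\zz&\zz&\bu}.
\]

Finally, we do not know whether $k$ must depend on $P$ in Theorem~\ref{thm:lower}. Is there, for every $k$, a nonpeelable bar pattern with extremal function $O(n\alpha_k(n))$?

\end{document}
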